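\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tls}{\tau_{\textsc{ls}}}
\newcommand{\ts}{\tau_\star}
\newcommand{\am}{\kappa_{\textsc{min}}}
\newcommand{\ent}{\mathrm{Ent}}

\title{The asymptotically exact log-Sobolev constant\\ of the multislice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the log-Sobolev constant of the transposition walk on any multislice with $n$ sites, up to a factor $1+O(1/n)$. The error is uniform in the number of colors and in their sizes, and its order is optimal. We also show that the pre-factor $4/\log 2$ in the bound of Salez (2021) can be replaced by $4$ for every $n$, which is best possible. Finally, we obtain the exact small-set expansion constant of every multislice, together with its exact entropy constant, answering a question of Bristiel and Caputo.
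\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The multislice}
Let $\kappa=(\kappa_1,\ldots,\kappa_L)$ be a vector of $L\ge2$ positive integers, with sum $n$ and smallest entry $\am$. The \emph{multislice} $\Omega_\kappa$ is the set of words $\omega\in[L]^n$ that use each \emph{color} $a\in[L]$ exactly $\kappa_a$ times. We write $\omega^{ij}$ for the word $\omega$ with its letters at sites $i$ and $j$ exchanged, and we join $\omega$ to $\omega^{ij}$ by an edge when the two words differ. The choices $\kappa=(1,n-1)$, $\kappa=(k,n-k)$ and $\kappa=(1,\ldots,1)$ produce the complete graph, the Bernoulli-Laplace model and random transpositions, respectively. The log-volume of this graph, its degree, and the Stirling approximation to its log-volume are
\[
V(\kappa):=\log\binom{n}{\kappa_1,\ldots,\kappa_L},\qquad d(\kappa):=\sum_{a<b}\kappa_a\kappa_b,\qquad W(\kappa):=\sum_{a}\kappa_a\log\frac n{\kappa_a}.
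\]
A partition $P$ of $[L]$ defines a \emph{coarsening} $\kappa_P$ of $\kappa$, in which the colors of each block are identified. The entries of $\kappa_P$ are the \emph{masses} $|X|:=\sum_{a\in X}\kappa_a$ of the blocks $X\in P$.

\subsection{Functional inequalities}
Let $\EE_\kappa$ be the uniform average over $\Omega_\kappa$. In the normalization of \cite{S}, the Dirichlet form and the entropy are
\[
\cE_\kappa(f,f):=\frac1{2n}\sum_{i<j}\EE_\kappa\left[\left(f(\omega^{ij})-f(\omega)\right)^2\right],\qquad
\ent_\kappa(f):=\EE_\kappa\left[f\log \frac f{\EE_\kappa[f]}\right].
\]
The \emph{log-Sobolev constant} $\tls(\kappa)$ is the least $\tau$ such that
\[
\ent_\kappa(f)\le\tau\,\cE_\kappa\big(\sqrt f,\sqrt f\big)\qquad\text{for all }f\colon\Omega_\kappa\to\R_+.
\]
Its role in hypercontractivity and mixing is explained in \cite{DS}.

It will be convenient to normalize $f$ and work with the probability measure $\mu=f/|\Omega_\kappa|$. Writing $H$ for the Shannon entropy, we then have $\ent_\kappa(f)=\cH(\mu)$ and $n\cE_\kappa(\sqrt f,\sqrt f)=\cD(\mu)$, where
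\[
\cH(\mu):=V(\kappa)-H(\mu),\qquad \cD(\mu):=\sum_{\text{edges }\{\omega,\omega'\}}\left(\sqrt{\mu(\omega)}-\sqrt{\mu(\omega')}\right)^2.
\]
We also define $\cJ(\mu)$ like $\cD(\mu)$, with $(\sqrt u-\sqrt v)^2$ replaced by
\[
J(u,v):=u\log_2\frac{2u}{u+v}+v\log_2\frac{2v}{u+v}.
\]
The best constant in the inequality $\cH\le\text{const}\cdot\cJ$ is, up to normalization and inversion, the \emph{entropy constant} of Bristiel and Caputo \cite{BC}.

\subsection{Related works}
The complete graph was solved by Diaconis and Saloff-Coste \cite[Theorem A.1]{DS}:
\begin{equation}\label{eq:complete}
\tls(1,n-1)=\frac{n\log(n-1)}{n-2}\qquad(n\ge3).
\end{equation}
Lee and Yau \cite{LY} found the order of magnitude of $\tls(\kappa)$ for $L=2$ and for $L=n$. Filmus, O'Donnell and Wu \cite{FOW} treated a bounded number of colors, and their conjecture for the general case was proved by Salez.

\begin{theorem}[Order of magnitude, see \cite{S}]\label{th:S}For every $\kappa$,
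\[
\log\left(\frac n\am\right)\le\tls(\kappa)\le\frac4{\log2}\log\left(\frac n\am\right).
\]
\end{theorem}

Salez observed that the upper pre-factor must be at least $4$, and left open whether the $\log2$ can be removed. Bristiel and Caputo later proved that, for two colors, point masses are exactly extremal once $\cD$ is replaced by $\cJ$.

\begin{theorem}[Entropy constant for two colors, see Theorem 1.12 in \cite{BC}]\label{th:BC}
For all $k,m\ge1$ and every probability measure $\mu$ on $\Omega_{(k,m)}$,
\[
\cH(\mu)\le\frac{1}{km}\log\binom{k+m}{k}\,\cJ(\mu).
\]
\end{theorem}

They obtained the analogous statement for $\kappa=(1,\ldots,1)$, and raised the problem of computing the entropy constant of a general multislice. Since $\cJ\le\cD/\log2$, their results locate $\tls(\kappa)$ within a factor $1/\log 2$ in these two cases. To our knowledge this was the best estimate for the Bernoulli-Laplace model, and Theorem \ref{th:S} the best one for general $\kappa$.

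\section{Results}

\subsection{Main estimate}
Taking maxima over the partitions of $[L]$ with at least two blocks, define
\[
\ts(\kappa):=n\max_P\frac{V(\kappa_P)}{d(\kappa_P)},\qquad\qquad\tau_\infty(\kappa):=n\max_P\frac{W(\kappa_P)}{d(\kappa_P)}.
\]

\begin{theorem}[Asymptotically exact log-Sobolev constant]\label{th:main}
There is a universal constant $C$ such that, for every $\kappa$,
\[
\ts(\kappa)\le\tls(\kappa)\le\left(1+\frac Cn\right)\ts(\kappa).
\]
\end{theorem}

The order of the error cannot be improved, since (\ref{eq:complete}) gives $\tls/\ts=1+(1+o(1))/n$ for $\kappa=(1,n-1)$. The quantity $\ts(\kappa)$ is easy to evaluate, because an optimal partition merges the most frequent colors and leaves the others alone.

\begin{proposition}[Explicit formula]\label{pr:formula}
If $\kappa_1\le\cdots\le\kappa_L$ and $n_a:=\kappa_{a+1}+\cdots+\kappa_L$, then
\[
\ts(\kappa)=n\max_{1\le r<L}\ \frac{\sum_{a=1}^r\log\binom{\kappa_a+n_a}{\kappa_a}}{\sum_{a=1}^r\kappa_an_a}.
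\]
\end{proposition}

For example, uniformly in $0<k<n$,
\[
\tls(k,n-k)=\left(1+O\left(\tfrac1n\right)\right)\frac{n\log\binom nk}{k(n-k)},\qquad
\tls(1,\ldots,1)=2\log n-2+O\left(\tfrac{\log n}n\right).
\]
The value of $C$ given by our proof is very large, and we do not determine $\tls(\kappa)$ exactly for fixed $n$. We therefore complement Theorem \ref{th:main} with an explicit bound.

\begin{theorem}[Optimal non-asymptotic bound]\label{th:four}For every $\kappa$,
\[
\tls(\kappa)\ \le\ \tau_\infty(\kappa)\ \le\ \frac{2n}{n-\am}\log\left(\frac n\am\right)\ \le\ 4\log\left(\frac n\am\right).
\]
Moreover, $\tls(r\kappa)\to\tau_\infty(\kappa)$ as the integer $r$ tends to infinity.
\end{theorem}

\begin{remark}[Sharpness]
The function $\tau_\infty$ depends only on the color frequencies $\kappa/n$, and by the last assertion it is the smallest upper bound with this property. The second inequality is an equality when all $\kappa_a$ are equal. Hence the best upper pre-factor in Theorem \ref{th:S} is $2L/(L-1)$ for a given number $L$ of colors, and $4$ overall.
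\end{remark}

\subsection{Small-set expansion}
Let $\partial U$ be the set of edges leaving $U\subseteq\Omega_\kappa$, and let $\iota(\kappa)$ be the largest number such that
\[
|\partial U|\ge\iota(\kappa)\,|U|\log\frac{|\Omega_\kappa|}{|U|}\qquad\text{for all non-empty }U.
\]
This constant was determined in \cite{S} up to a factor $4/\log2$. Here there is no error term at all.

\begin{theorem}[Exact entropy and expansion constants]\label{th:iota}
Every probability measure $\mu$ on $\Omega_\kappa$ satisfies $\cH(\mu)\le\frac{\ts(\kappa)}n\cJ(\mu)$, and this constant is optimal. Furthermore,
\[
\iota(\kappa)=\frac n{\ts(\kappa)}.
\]
\end{theorem}

\subsection{Colored exclusion process}
Suppose that transpositions occur at rates given by a weighted graph $G$. Let $c(G)$ be the least constant such that, on $\Omega_{(1,\ldots,1)}$, the mean-field Dirichlet form is at most $c(G)$ times that of $G$. The proof of \cite[Corollary 2]{S} shows that the log-Sobolev constant of the $\kappa$-colored exclusion process on $G$ is at most $c(G)\tls(\kappa)$. By Theorem \ref{th:four}, it is thus at most $c(G)\tau_\infty(\kappa)\le4c(G)\log(n/\am)$.

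\section{Proofs}

\subsection{General strategy}
The argument has three steps.
\begin{enumerate}[(i)]
\item For two colors, we bound the entropy of the one-site marginals in terms of $\cD$, with the sharp constant (Section \ref{sec:site}).
\item We uncover the sites in random order. This is the martingale method of \cite{LuY,LY}, also used in \cite{FOW,BC}. It gives an inequality for any $L$ which is efficient when no color carries much more than its share of the energy (Section \ref{sec:rec}).
\item We merge the colors in an order that \emph{depends on $\mu$}, so that (ii) is efficient at every step (Section \ref{sec:coarse}). Conditioning on entire colored regions is an idea of \cite{S}. Our merging rule is a penalized version of average-linkage clustering \cite{SM}, whose merging levels are classically known to be monotone.
\end{enumerate}
Theorem \ref{th:BC} is used only for Theorem \ref{th:iota}.

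We write $\cD=\sum_{a<b}\cD_{ab}$, where $\cD_{ab}=\cD_{ba}\in[0,\kappa_a\kappa_b]$ collects the edges that exchange colors $a$ and $b$. For $q\in[0,1]$, set
\[
\eta(q):=q\log\frac1q,\qquad h(q):=\eta(q)+\eta(1-q),\qquad\theta(q):=\int_0^1q^s\,ds.
\]
The function $\theta$ is increasing and concave, with $\sqrt q\le\theta(q)\le1$ and $\eta(q)\theta(q)=q(1-q)$. In particular, $q(1-q)\le\eta(q)\le1-q$.

We also record some elementary bounds. If $g:=n-\max_a\kappa_a$, then
\begin{equation}\label{eq:elem}
\frac{ng}2\le d(\kappa)\le ng,\qquad g\log2\le V(\kappa)\le g\log n,\qquad W(\kappa)\le V(\kappa)+g.
\end{equation}
For the lower bound on $V$, start from the most frequent color and add the other $g$ letters one at a time: each addition at least doubles the multinomial coefficient. For the last bound, note that $\log(x^x/x!)$ is non-negative and has increments at most $1$. The remaining bounds follow by direct counting. Consequently,
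\begin{equation}\label{eq:elem2}
d(\kappa)\le2nV(\kappa),\qquad W(\kappa)\le3V(\kappa),\qquad\ts(\kappa)\le2\log n.
\end{equation}

\subsection{One-site estimates}\label{sec:site}
Throughout this section, $\mu$ is a probability measure on $\Omega_{(k,m)}$, with $n=k+m$. We set
\[
p:=\frac kn,\qquad q_i:=\mu(\omega_i=1),\qquad w:=\frac{\cD(\mu)}{km},\qquad\lambda:=1-w,
\]
and we write $\overline F:=\frac1n\sum_iF(q_i)$ for $F\colon[0,1]\to\R$. Note that the $q_i$ have mean $p$.

Identify a word with the set of sites of color $1$, and view $\psi:=\sqrt\mu$ as a unit vector in $\ell^2(2^{[n]})$. Let $\sigma_i$ be the lowering operator, $(\sigma_i\varphi)(\zeta):={\bf1}_{(i\notin\zeta)}\varphi(\zeta\cup\{i\})$. For $i\ne j$ we have $\langle\sigma_i\varphi,\sigma_j\varphi\rangle=\langle\sigma_i^*\varphi,\sigma_j^*\varphi\rangle$, and we put $\Lambda(\varphi):=\sum_{i\ne j}\langle\sigma_i\varphi,\sigma_j\varphi\rangle$. Then
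\[
\|\sigma_i\psi\|^2=q_i,\qquad\|\sigma_i^*\psi\|^2=1-q_i,\qquad\Lambda:=\Lambda(\psi)=km-\cD(\mu)=\lambda km.
\]

\begin{lemma}[Basic inequality]\label{lm:CS}
If $F,G\colon[0,1]\to\R_+$ satisfy $F(q)G(q)=q(1-q)$, then
\[
\lambda^2p(1-p)\le\overline F\left(\lambda\overline G+\frac{2w}n\sup G\right).
\]
\end{lemma}
\begin{proof}
Fix $i$. Let $\psi_1:=\sigma_i\psi$, let $\psi_0$ be the restriction of $\psi$ to the sets avoiding $i$, and let $S':=\sum_{j\ne i}\sigma_j$. Put $\Lambda_i:=\sum_{j\ne i}\langle\sigma_i\psi,\sigma_j\psi\rangle=\langle\psi_1,S'\psi_0\rangle$. We have $\sum_i\Lambda_i=\Lambda$ and $\Lambda=\Lambda(\psi_0)+\Lambda(\psi_1)+2\Lambda_i$. The Cauchy-Schwarz inequality can be applied in two ways:
\begin{align*}
\Lambda_i^2&\le\|\psi_1\|^2\|S'\psi_0\|^2=q_i\left(\Lambda(\psi_0)+k(1-q_i)\right),\\
\Lambda_i^2&\le\|\psi_0\|^2\|S'^*\psi_1\|^2=(1-q_i)\left(\Lambda(\psi_1)+mq_i\right).
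\end{align*}
Averaging these with weights $1-q_i$ and $q_i$ gives
\[
\Lambda_i^2\le q_i(1-q_i)(\Lambda+e_i),\qquad e_i:=mq_i+k(1-q_i)-2\Lambda_i.
\]
The number $e_i$ is the contribution to $\cD$ of the edges that modify site $i$. Hence $e_i\ge0$ and $\sum_ie_i=2\cD$. A further application of Cauchy-Schwarz yields
\[
\Lambda^2\le\sum_iF(q_i)\sum_iG(q_i)(\Lambda+e_i)\le n\overline F\left(n\Lambda\overline G+2\cD\sup G\right).
\]
Divide by $n^2km$ to conclude.
\end{proof}

The next lemma is the input for Theorem \ref{th:main}. Its second part says that the error in the first part disappears unless $\lambda$ is of order $1/m$ or smaller.

\begin{lemma}[Entropy of one color]\label{lm:eta}
There is a universal constant $A_1\ge1$ such that:
\begin{enumerate}[(a)]
\item $\eta(p)-\overline\eta\le\eta(p)w+2(1-p)w/n$;
\item $\eta(p)-\overline\eta\le\eta(p)w$ whenever $\lambda\ge A_1/m$.
\end{enumerate}
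\end{lemma}
\begin{proof}
Lemma \ref{lm:CS} with $(F,G)=(\eta,\theta)$ reads
\begin{equation}\label{eq:CSeta}
\lambda^2\eta(p)\theta(p)\le\overline\eta\left(\lambda\overline\theta+\frac{2w}n\right).
\end{equation}
Using $\overline\theta\le\theta(p)$ and $\lambda^2/(\lambda+x)\ge\lambda-x$, we get $\overline\eta\ge\lambda\eta(p)-\frac{2w}n\frac{\eta(p)}{\theta(p)}$. Since $\eta(p)/\theta(p)=p(1-p)/\theta(p)^2\le1-p$, this proves (a).

For (b), we assume that $\overline\eta<\lambda\eta(p)$ and show that $\lambda m$ is bounded by a universal constant. Put $T:=\log(1/p)$. The function $\theta-\eta/6$ is concave, because
\[
-\theta''(q)=\int_0^1s(1-s)q^{s-2}\,ds\ge\frac1{6q}=-\frac{\eta''(q)}6.
\]
Hence $\theta(p)-\overline\theta\ge(\eta(p)-\overline\eta)/6>w\eta(p)/6$. On the other hand, (\ref{eq:CSeta}) and our assumption give $\lambda(\theta(p)-\overline\theta)\le2w/n$. Therefore
\[
\lambda<\frac{12}{kT}\le\frac{12}{pm}.
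\]
This suffices when $p$ is bounded away from $0$. We may thus assume that $p$ is below a small universal constant, and then $\lambda\le12/T\le1/4$.

Let $\Theta:=n\overline\eta$, so that $\Theta<\lambda kT$. Split the sites into
\[
I_1:=\{i\colon q_i\le\sqrt p\},\qquad I_2:=\{i\colon\sqrt p<q_i\le\tfrac12\},\qquad I_3:=\{i\colon q_i>\tfrac12\},
\]
and let $S_r:=\sum_{i\in I_r}\sigma_i$. On $I_1$ we have $\eta(q_i)\ge q_iT/2$, so $\sum_{I_1}q_i\le2\lambda pn$. The function $q\mapsto1/\log(1/q)$ is increasing and concave on $[0,e^{-2}]$ and vanishes at $0$. By Cauchy-Schwarz and Jensen,
\[
\|S_1\psi\|^2\le\Big(\sum_{i\in I_1}\sqrt{q_i}\Big)^2\le\Theta\sum_{i\in I_1}\frac1{\log(1/q_i)}\le\frac{n\Theta}{T+\log\frac1{2\lambda}}.
\]
Next, $|I_2|+|I_3|\le n\sqrt p$ and $\min(q,1-q)\le2\eta(q)$. The triangle and Cauchy-Schwarz inequalities therefore give
\[
\|S_2\psi\|^2\le2n\sqrt p\,\Theta,\qquad\|S_3\psi\|^2\le\|S_3^*\psi\|^2+k\le2n\sqrt p\,\Theta+k.
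\]
Finally, $\Lambda\le\Lambda+k=\|(S_1+S_2+S_3)\psi\|^2$. Take square roots, use the three estimates, and divide by $\sqrt{\lambda kn}$:
\begin{equation}\label{eq:split}
\sqrt{1-p}\le\sqrt{\frac T{T+\log\frac1{2\lambda}}}+3p^{1/4}\sqrt T+\frac1{\sqrt{\lambda n}}.
\end{equation}
If $\lambda\ge\sqrt p$, then $\lambda n\ge p^{-1/2}$, and the right-hand side is at most $\sqrt{T/(T+\log2)}+4p^{1/4}\sqrt T$. As $p\to0$, this equals $1-(\log2+o(1))/(2T)$, which contradicts (\ref{eq:split}). So $\lambda<\sqrt p$. The first two terms on the right of (\ref{eq:split}) then add up to at most $\sqrt{2/3}+o(1)$. For small $p$, this forces $\lambda n\le100$.
\end{proof}

For Theorem \ref{th:four} we need a version with explicit constants.

\begin{lemma}[Entropy of one site]\label{lm:h}
With $\delta:=\frac1{2(n-1)}$, we have $h(p)-\overline h\le(h(p)+\delta)w$.
\end{lemma}
\begin{proof}
Define $v$ on $[0,\log2]$ by $v(h(q))=q(1-q)$. For $0<q<1/2$ and $z=\log\frac{1-q}q$, differentiation gives
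\[
v'(h(q))=\frac{1-2q}z,\qquad v''(h(q))=\frac{2(\sinh z-z)}{z^3}.
\]
The last expression is positive and increasing in $z$. So $v'$ is increasing and concave, and the same holds for
\[
\rho(y):=\frac{v(y)}y=\int_0^1v'(sy)\,ds.
\]
We have $\rho(0)=0$, $\rho(\log2)=\frac1{4\log2}$ and $\rho'(\log2)=\big(\frac12-\frac1{4\log2}\big)/\log2>0.2$.

Put $y_0:=h(p)$. Lemma \ref{lm:CS} with $(F,G)=(h,\rho\circ h)$ and Jensen's inequality give
\begin{equation}\label{eq:CSh}
\lambda^2y_0\rho(y_0)\le\overline h\left(\lambda\rho(\overline h)+\frac w{2n\log2}\right).
\end{equation}
If $w=0$, then $\mu$ is uniform and there is nothing to prove. Assume that $w>0$ and, for a contradiction, that $\overline h<y:=\lambda y_0-\delta w$. Then $0<y<y_0$, and (\ref{eq:CSh}) holds strictly with $y$ in place of $\overline h$. Rearranging,
\[
\frac y{2n\log2}>\lambda\left(\delta\rho(y_0)+y\,\frac{\rho(y_0)-\rho(y)}w\right).
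\]
Substitute $\lambda=\frac{y+\delta}{y_0+\delta}$, $w=\frac{y_0-y}{y_0+\delta}$ and $\frac1{2n}=\frac\delta{1+2\delta}$. With $x:=y/\delta$, we obtain
\begin{equation}\label{eq:contra}
\left(1+\frac1x\right)(\alpha+\gamma x)<\frac1{\log2}<1.443,
\end{equation}
where
\[
\alpha:=\frac{\rho(y_0)}{y_0}\cdot\frac{ny_0}{(n-1)y_0+1/2},\qquad\gamma:=(1+2\delta)\frac{\rho(y_0)-\rho(y)}{y_0-y}\ge0.2\,(1+2\delta).
\]

We claim that $\alpha\ge0.52$. Note that $\rho(y_0)/y_0$ is non-increasing in $y_0$. If $\min(p,1-p)\ge1/5$, then $y_0\ge h(1/5)>1/2$, so $\alpha\ge1/(2\log2)^2>0.52$. Otherwise $n\ge6$ and $ny_0\ge nh(1/n)\ge6h(1/6)>2.7$, so
\[
\alpha\ge\frac{4/25}{h(1/5)^2}\cdot\frac{2.7}{3.2}>0.53.
\]

If $x\ge3$, the left-hand side of (\ref{eq:contra}) is at least $0.72+0.2x+0.52/x>1.49$, a contradiction. Suppose now that $x<3$. If $y\ge1/4$, then $\delta>1/12$ and $\gamma>0.233$. If $y<1/4$, then $y<y_1:=h(1/14)=0.2573\ldots$, and since $\rho(y_1)=0.2577\ldots$, concavity gives
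\[
\gamma\ge\frac{\rho(\log2)-\rho(y_1)}{\log2-y_1}>0.233.
\]
In both cases the left-hand side of (\ref{eq:contra}) is at least $(\sqrt\alpha+\sqrt\gamma)^2>1.449$, again a contradiction.
\end{proof}

\subsection{Main recursion}\label{sec:rec}
Let $\mu$ be a probability measure on a general multislice $\Omega_\kappa$. For a color $a$, define
\[
p_a:=\frac{\kappa_a}n,\qquad w_a:=\frac{\sum_{b\ne a}\cD_{ab}(\mu)}{\kappa_a(n-\kappa_a)},\qquad\xi_a:=\eta(p_a)-\frac1n\sum_{i=1}^n\eta\left(\mu(\omega_i=a)\right).
\]
We temporarily allow absent colors, and set $w_a=0$ when $p_a\in\{0,1\}$; in that case $\xi_a=0$ too. Fix $a$, drop it from the notation, and write $k=\kappa_a$, $m=n-k$.

The function $(u,v)\mapsto(\sqrt u-\sqrt v)^2$ is convex and $1$-homogeneous, hence subadditive. So identifying all colors other than $a$ can only decrease $w$, while it leaves $\xi$ unchanged. Lemma \ref{lm:eta} thus implies, for $0<p<1$,
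\begin{equation}\label{eq:xi}
\xi\le\eta(p)w+\frac{2(1-p)w}n,\qquad\text{and}\qquad\xi\le\eta(p)w\quad\text{if }1-w\ge\frac{A_1}m.
\end{equation}

Now sample $\omega$ from $\mu$ and uncover its sites in an independent, uniformly random order. Let $\mu^j$ be the conditional law of the hidden letters when $j$ of them remain, and let $p^j,w^j,\xi^j$ be the associated quantities. The sequence $p^n,p^{n-1},\ldots,p^1$ describes sampling without replacement. It is therefore a Markov chain and a martingale, and its law depends only on $(k,m)$. We claim that, for every function $F$ with $F(0)=F(1)=0$,
\begin{equation}\label{eq:mart}
\EE\left[F(p^j)w^j\right]=w\,\EE\left[F(p^j)\right].
\end{equation}
Since $0$ and $1$ are absorbing, it is enough to treat $j=n-1$ and iterate. An edge that exchanges $a$ with another color leaves untouched $k-1$ sites of color $a$ and $m-1$ other sites. By homogeneity, the expectation of $w^{n-1}$ on the event that the uncovered letter is $a$ equals
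\[
\frac{k-1}n\cdot\frac{kmw}{(k-1)m}=pw,
\]
provided that $k\ge2$. On the complementary event it equals $(1-p)w$, provided that $m\ge2$. In the excluded cases, $F(p^{n-1})$ vanishes on the event in question. This proves (\ref{eq:mart}).

\begin{proposition}[Two colors]\label{pr:two}
On $\Omega_{(k,m)}$, we have $\cH(\mu)\le\frac{W(k,m)}{km}\cD(\mu)$.
\end{proposition}
\begin{proof}
We prove that $\cH(\mu)\le nh(p)w$ by induction on $n$, the cases $p\in\{0,1\}$ being trivial. The chain rule gives $\cH(\mu)=h(p)-\overline h+\EE[\cH(\mu^{n-1})]$. By Lemma \ref{lm:h} and (\ref{eq:mart}), it suffices to check that
\[
nh(p)-(n-1)\EE\left[h(p^{n-1})\right]\ge h(p)+\frac1{2(n-1)}.
\]
The left-hand side is $u(n)-pu(k)-(1-p)u(m)$, where for $x\ge1$,
\[
u(x):=x\log x-(x-1)\log(x-1)=\log x+1-\sum_{j\ge1}\frac1{j(j+1)x^j}.
\]
It therefore exceeds $h(p)$ by
\[
\sum_{j\ge1}\frac{p^{1-j}+(1-p)^{1-j}-1}{j(j+1)n^j}\ge\sum_{j\ge1}\frac{2^j-1}{j(j+1)n^j}\ge\sum_{j\ge1}\frac1{2n^j}=\frac1{2(n-1)}.\qedhere
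\]
\end{proof}

\begin{proposition}[Many colors]\label{pr:star}
There is a universal constant $A_0$ with the following property. For every $\kappa$, there are numbers $K_1,\ldots,K_L\ge0$ such that
\[
\sum_aK_a\le\left(1+\frac{A_0}n\right)V(\kappa)\qquad\text{and}\qquad\cH(\mu)\le\sum_aK_aw_a\quad\text{for all }\mu.
\]
\end{proposition}
\begin{proof}
Define $B_a:=\sum_{j=1}^n\EE[\eta(p_a^j)]$ and $\cI_a:=\sum_{j=1}^n\EE[\xi_a^j]$. The chain rule gives $H(\mu)=\sum_a(B_a-\cI_a)$. The numbers $B_a$ do not depend on $\mu$, and the $\cI_a$ vanish when $\mu$ is uniform. Hence
\[
\sum_aB_a=V(\kappa),\qquad\cH(\mu)=\sum_a\cI_a.
\]
Fix a color and drop its index. With $A_2:=4A_1(2A_1+1)$, we show by induction on $n$ that
\begin{equation}\label{eq:ind}
\cI\le\left(B+A_2h(p)\right)w.
\end{equation}
Both sides vanish if $p\in\{0,1\}$, so assume that $0<p<1$.

Suppose first that $1-w\ge A_1/m$, so that $\xi\le\eta(p)w$ by (\ref{eq:xi}). Apply the induction hypothesis to $\mu^{n-1}$, and then use (\ref{eq:mart}). This gives $\cI\le(B+A_2\EE[h(p^{n-1})])w$, and (\ref{eq:ind}) follows from the concavity of $h$.

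Suppose now that $1-w<A_1/m$. We have two bounds on $\xi^j$: the trivial one, $\xi^j\le\eta(p^j)$, and the first one in (\ref{eq:xi}). Take expectations in each, using (\ref{eq:mart}) and $\EE[\eta(p^j)]\le\eta(p)$. Summing over $j$,
\[
\cI-Bw\le\sum_{j=1}^n\min\left\{(1-w)\eta(p),\frac{2(1-p)w}j\right\}.
\]
The terms with $j>m$ contribute at most $2(1-p)w\log(n/m)=2w\eta(1-p)$. If $w\ge1/2$, the first $m$ terms contribute at most $A_1\eta(p)\le2A_1w\eta(p)$. If $w<1/2$, then $m<2A_1$, and they contribute at most
\[
2wm(1-p)\le2wm\frac{\eta(p)}p\le2wm(m+1)\eta(p)\le A_2w\eta(p).
\]
This proves (\ref{eq:ind}).

Set $K_a:=B_a+A_2h(p_a)$. When $p_a\le1/2$ we have $h(p_a)\le3\eta(p_a)$. At most one color has $p_a>1/2$, and it satisfies $h(p_a)\le W(\kappa)/n$. By (\ref{eq:elem2}), $\sum_ah(p_a)\le4W(\kappa)/n\le12V(\kappa)/n$, so $A_0:=12A_2$ works.
\end{proof}

\subsection{Coarsening argument}\label{sec:coarse}
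Fix $\mu$, and let $\mu_P$ be its image on $\Omega_{\kappa_P}$. For a family $\cS$ of blocks of $P$, let $\kappa_\cS$ be the vector of their masses and $N(\cS)$ its sum. We abbreviate $V(\cS):=V(\kappa_\cS)$, and likewise for $d$ and $W$; all three vanish for a single block. Let $\cD(\cS)$ be the sum of $\cD_{ab}(\mu)$ over the unordered pairs of colors that lie in different blocks of $\cS$.

If $P'$ is obtained from $P$ by merging the blocks of $\cS$, then
\begin{equation}\label{eq:add}
\Phi(P)=\Phi(P')+\Phi(\cS)\qquad\text{for each }\Phi\in\{V,W,d,\cD\}.
\end{equation}

\begin{lemma}[One merging step]\label{lm:transfer}
Suppose that $\cH\le\sum_{\{X,Y\}\subseteq\cS}c_{XY}\cD_{XY}$ holds for all probability measures on $\Omega_{\kappa_\cS}$, with coefficients $c_{XY}\ge0$. Then
\[
\cH(\mu_P)-\cH(\mu_{P'})\le\sum_{\{X,Y\}\subseteq\cS}c_{XY}\sum_{a\in X,\,b\in Y}\cD_{ab}(\mu).
\]
The same statement holds with $\cJ$ in place of $\cD$.
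\end{lemma}
\begin{proof}
The fibers of the projection $\Omega_{\kappa_P}\to\Omega_{\kappa_{P'}}$ are copies of $\Omega_{\kappa_\cS}$. By the chain rule, the left-hand side is the $\mu_{P'}$-average of $\cH$ over the conditional laws of $\mu_P$ on these fibers. By assumption and homogeneity, it is at most $\sum c_{XY}\cD_{XY}(\mu_P)$.

For an edge $\{\zeta,\zeta^{ij}\}$ of $\Omega_{\kappa_P}$, the map $\omega\mapsto\omega^{ij}$ is a bijection between the pre-images of its endpoints in $\Omega_\kappa$. Subadditivity then gives $\cD_{XY}(\mu_P)\le\sum_{a\in X,b\in Y}\cD_{ab}(\mu)$. The function $J$ is also convex and $1$-homogeneous, so the argument applies to $\cJ$.
\end{proof}

A \emph{merging sequence} is a sequence of partitions $P_0,\ldots,P_r$, going from the singletons to the one-block partition, in which $P_j$ is obtained by merging a family $\cS_j\subseteq P_{j-1}$ of at least two blocks. We write $N_j,V_j,W_j,d_j$ for the quantities attached to $\cS_j$.

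\begin{lemma}[Greedy merging]\label{lm:greedy}
Let $0\le A<n$. For any non-negative weights $(\cD_{ab})$, there are a merging sequence and levels $0\le t_1\le\cdots\le t_r$ such that, for all $j$ and all $X\in\cS_j$,
\begin{align}
\cD(\cS_j)&=t_jd_j\left(1-\frac A{N_j}\right),\label{eq:level}\\
\cD(\cS_j)-\cD(\cS_j\setminus\{X\})&\le t_j|X|\left(N_j-|X|\right)\left(1-\frac A{2N_j}\right).\label{eq:degree}
\end{align}
If $A=0$, every $\cS_j$ can be taken to consist of two blocks.
\end{lemma}
\begin{proof}
Let $\phi(N):=1-A/N$. Among the families $\cS\subseteq P_{j-1}$ with at least two blocks and $N(\cS)>A$, choose $\cS_j$ to minimize $\cD(\cS)/(d(\cS)\phi(N(\cS)))$, and let $t_j$ be the minimum. When $A=0$, this ratio is a weighted average of the ratios of the pairs in $\cS$, so a pair can be chosen. Now (\ref{eq:level}) holds, and
\begin{equation}\label{eq:inv}
\cD(\cS)\ge t_j\,d(\cS)\,\phi(N(\cS))
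\end{equation}
for every non-empty $\cS\subseteq P_{j-1}$, trivially so if $N(\cS)\le A$.

To see that $t_{j+1}\ge t_j$, we check (\ref{eq:inv}) for $\cS\subseteq P_j$. Only the case where $\cS$ contains the new block needs an argument. Replace that block by the members of $\cS_j$ and apply (\ref{eq:inv}) to the resulting family:
\[
\cD(\cS)+\cD(\cS_j)\ge t_j\left(d(\cS)+d_j\right)\phi(N(\cS)).
\]
Now subtract (\ref{eq:level}), noting that $\phi(N_j)\le\phi(N(\cS))$.

Finally, put $x:=|X|$, $y:=N_j-x$ and $d':=d(\cS_j\setminus\{X\})\le y^2/2$, so that $d_j=d'+xy$. By (\ref{eq:level}) and (\ref{eq:inv}), the left-hand side of (\ref{eq:degree}) is at most
\[
t_j\left(xy\,\phi(N_j)+d'\left(\phi(N_j)-\phi(y)\right)\right)=t_j\left(xy\,\phi(N_j)+\frac{Axd'}{yN_j}\right)\le t_jxy\left(1-\frac A{2N_j}\right).\qedhere
\]
\end{proof}

The monotonicity of the levels will be used through summation by parts:
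\begin{equation}\label{eq:abel}
\text{if }\ \sum_{j\ge i}x_j\le\sum_{j\ge i}y_j\ \text{ for all }i,\quad\text{then}\quad\sum_jt_jx_j\le\sum_jt_jy_j.
\end{equation}

It remains to control the total cost of the penalties $A/N_j$. Set $c:=\ts(\kappa)/n$ and
\[
\Delta(P):=c\,d(P)-V(P),
\]
which is non-negative for every partition $P$ by the definition of $\ts$.

\begin{lemma}[Cost of the penalties]\label{lm:penalty}
For any merging sequence and any $1\le i\le r$, the partition $P=P_{i-1}$ satisfies
\[
\sum_{j\ge i}\frac{c\,d_j-V_j/4}{N_j}\le8c\,\Delta(P)+\frac{206\,c\,d(P)}n.
\]
\end{lemma}
\begin{proof}
Fix $0<s<n$. Among the blocks of mass at most $s$ created at steps $j\ge i$, consider those that are maximal for inclusion. They are pairwise disjoint. For such a block $Z$, let $d_Z$ and $V_Z$ be the values of $d$ and $V$ on the family of blocks of $P$ contained in $Z$. By (\ref{eq:add}), these are the sums of $d_j$ and $V_j$ over the steps $j\ge i$ taking place inside $Z$.

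Call $Z$ \emph{bad} if $V_Z<4c\,d_Z$, and let $\Xi(s)$ be the sum of $d_Z$ over the bad blocks. Since $\frac1{N_j}=\frac1n+\int_{N_j}^ns^{-2}ds$, the sum to be estimated is at most
\begin{equation}\label{eq:int}
\frac{c\,d(P)}n+c\int_0^n\frac{\Xi(s)}{s^2}\,ds.
\end{equation}
By (\ref{eq:elem2}), a bad block has mass greater than $s_0:=1/(8c)$. Thus $\Xi$ vanishes on $(0,s_0]$.

Let $s>s_0$. Write $z$ for the vector of masses of the bad blocks and $M$ for its sum, so that $\Xi(s)\le Ms/2$. If $M<200s$, then $\Xi(s)\le100s^2$. If $M\ge200s$, let $P'$ be obtained from $P$ by merging the contents of all bad blocks into one. We have $d(z)\ge M(M-s)/2$ and $V(z)\le M\log(M/s_0)$. Since $\Delta(P')\ge0$,
\begin{align*}
\Delta(P)&\ge c\,d(z)-V(z)+\sum_{Z\text{ bad}}(c\,d_Z-V_Z)\\
&\ge cM^2\left(\frac12-\frac{2s}M-8\,\frac{\log(M/s_0)}{M/s_0}\right)\ \ge\ \frac{cM^2}4\ \ge\ c\,\Xi(s),
\end{align*}
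where we used $M/s_0\ge200$. Hence, for each $s>s_0$, either $\Xi(s)\le100s^2$ or $\Xi(s)\le\Delta(P)/c$.

Let $g$ be the mass outside a largest block of $P$, so that $g\le2d(P)/n$ by (\ref{eq:elem}). For $s\le n/2$ we also have $\Xi(s)\le2g^2$. Indeed, if $g>n/2$ this follows from $\Xi\le n^2/2$. If $g\le n/2$, no $Z$ can contain the largest block, and $\Xi(s)\le g^2/2$. For $s>n/2$ we simply use $\Xi(s)\le d(P)$. Altogether,
\[
\int_0^n\frac{\Xi(s)}{s^2}\,ds\le\frac{\Delta(P)}{cs_0}+\int_0^\infty\min\left\{100,\frac{2g^2}{s^2}\right\}ds+\frac{d(P)}n\le8\Delta(P)+102g+\frac{d(P)}n.
\]
Inserting this into (\ref{eq:int}) completes the proof.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\mu$ is uniform on a fiber of the projection $\Omega_\kappa\to\Omega_{\kappa_P}$, then
\begin{equation}\label{eq:fiber}
\cH(\mu)=V(\kappa_P),\qquad\cD(\mu)=\cJ(\mu)=d(\kappa_P).
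\end{equation}
This gives the lower bound.

For the upper bound, let $A:=4A_0$. Recall from (\ref{eq:elem2}) that $c\le2\log n/n$. We may therefore assume that $n>A$ and $8Ac\le1$, since the finitely many remaining vectors $\kappa$ are covered by enlarging $C$.

Given $\mu$, take the merging sequence of Lemma \ref{lm:greedy}. Apply Proposition \ref{pr:star} on $\Omega_{\kappa_{\cS_j}}$, transfer it by Lemma \ref{lm:transfer}, and use (\ref{eq:degree}):
\[
\cH(\mu_{P_{j-1}})-\cH(\mu_{P_j})\le\left(1+\frac A{4N_j}\right)\left(1-\frac A{2N_j}\right)t_jV_j\le\left(1-\frac A{4N_j}\right)t_jV_j.
\]
Summing over $j$, and using (\ref{eq:add}) and (\ref{eq:level}), we get
\[
\cH(\mu)\le\sum_jt_jV_j\left(1-\frac A{4N_j}\right),\qquad\cD(\mu)=\sum_jt_jd_j\left(1-\frac A{N_j}\right).
\]
We compare these two sums by means of (\ref{eq:abel}). Fix $i$, and let $P:=P_{i-1}$ and
\[
R:=\sum_{j\ge i}d_j\left(1-\frac A{N_j}\right).
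\]
We have $\sum_{j\ge i}d_j=d(P)$ and $\sum_{j\ge i}V_j=c\,d(P)-\Delta(P)$. Lemma \ref{lm:penalty} and $8Ac\le1$ then give
\[
\sum_{j\ge i}V_j\left(1-\frac A{4N_j}\right)=cR-\Delta(P)+A\sum_{j\ge i}\frac{c\,d_j-V_j/4}{N_j}\le cR+\frac{206Ac\,d(P)}n.
\]
Moreover, $d_j/N_j\le2V_j$ by (\ref{eq:elem2}), so $d(P)-R\le2AV(P)\le2Ac\,d(P)\le d(P)/4$. The last display is thus at most $(1+275A/n)cR$. By (\ref{eq:abel}), we conclude that $\cH(\mu)\le(1+275A/n)\,c\,\cD(\mu)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
Apply Lemma \ref{lm:greedy} with $A=0$, merging two blocks at a time. Proposition \ref{pr:two} and Lemma \ref{lm:transfer} give $\cH(\mu)\le\sum_jt_jW_j$, while $\cD(\mu)=\sum_jt_jd_j$. For every $i$,
\[
\sum_{j\ge i}W_j=W(P_{i-1})\le\frac{\tau_\infty(\kappa)}n\,d(P_{i-1})=\frac{\tau_\infty(\kappa)}n\sum_{j\ge i}d_j.
\]
Hence $\tls(\kappa)\le\tau_\infty(\kappa)$ by (\ref{eq:abel}).

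Next, let $(p_X)$ be the color frequencies of a coarsening $\kappa_P$. Each is at least $\am/n$, so
\[
\frac{nW(\kappa_P)}{d(\kappa_P)}=\frac{2\sum_X\eta(p_X)}{\sum_X\eta(p_X)\theta(p_X)}\le\frac2{\theta(\am/n)}=\frac{2n}{n-\am}\log\left(\frac n\am\right).
\]
The third inequality of the theorem holds because $\am\le n/2$. Finally, $\ts(r\kappa)\le\tls(r\kappa)\le\tau_\infty(r\kappa)=\tau_\infty(\kappa)$, and $\ts(r\kappa)\to\tau_\infty(\kappa)$ by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iota}]
Repeat the first paragraph of the previous proof with $\cJ$ in place of $\cD$, $V$ in place of $W$, and Theorem \ref{th:BC} in place of Proposition \ref{pr:two}. This gives $\cH(\mu)\le c\,\cJ(\mu)$. When $\mu$ is uniform on a set $U$, we have $\cH(\mu)=\log(|\Omega_\kappa|/|U|)$ and $\cJ(\mu)=|\partial U|/|U|$, so $\iota(\kappa)\ge1/c$. By (\ref{eq:fiber}), both bounds are attained on a fiber of an optimal coarsening.
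\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:formula}]
Define
\[
\Gamma(x,y):=\frac1{xy}\log\binom{x+y}x=\frac1{xy}\sum_{j=1}^y\log\left(1+\frac xj\right).
\]
This function is symmetric and strictly decreasing in each variable. Let $P$ be an optimal partition, so that $\Delta(P)=0$. Suppose that a block $X$ contains a color $a$ together with some other color, and let $Y$ be another block. Neither splitting $a$ from $X$ nor merging $X$ with $Y$ can make $\Delta$ negative. By (\ref{eq:add}), this means that
\[
\Gamma(\kappa_a,|X|-\kappa_a)\le c\le\Gamma(|Y|,|X|),
\]
which forces $|Y|<\kappa_a$. Consequently, at most one block of $P$ is not a singleton, and such a block consists of the most frequent colors. The partitions of this form are exactly those appearing in the stated formula.
\end{proof}

\end{document}
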